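\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cG{\mathcal{G}}
\def\fz{\mathfrak{z}}
\def\om{\omega}
\def\Om{\Omega}
\def\eps{\epsilon}
\def\Tr{\operatorname{Tr}}
\def\Ran{\operatorname{Ran}}
\def\Ad{\operatorname{Ad}}
\def\id{\mathrm{id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Compact realizations and absolute continuity\\ for non-commutative analytic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

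\begin{document}
\maketitle

\begin{abstract}
Let $X=(X_1,\cdots,X_d)$ be self-adjoint non-commutative (NC) random variables with finite free Fisher information, and let $f$ be a non-constant, self-adjoint, uniformly entire NC function. We prove that $f(X)$ has a density, and that its distribution function is H\"older continuous. More generally, a self-adjoint matrix of uniformly meromorphic NC functions, regular at $0$ and at $X$, has no singular continuous spectrum at $X$.

The singular spectrum is carried by critical values of $f$, but an entire NC function can have uncountably many of these. Using a realization of $f$ by compact operators, we show that almost every point of the singular spectrum determines a subspace of the state space that is both neutral and invariant, and that such subspaces occur at only countably many points. As an application, a non-scalar self-adjoint convolution operator on a free group with super-exponentially decaying kernel has purely absolutely continuous spectrum.
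\end{abstract}

\section{Introduction}

A tuple $X=(X_1,\cdots,X_d)$ of self-adjoint elements of a tracial von Neumann algebra has no joint density in any literal sense. One tests its regularity by applying a self-adjoint \emph{non-commutative} (NC) function $f$ and examining the spectral distribution of $f(X)$. The basic regularity hypothesis is that Voiculescu's \emph{free Fisher information}, $\Phi^*(X)$, is finite \cite{Voi}. When $d=1$ this says that $X$ has a density in $L^3$. Since a non-constant entire function has isolated critical points, $f(X)$ then has a density too. This paper settles the corresponding problem in several variables: \emph{does finite free Fisher information force a density for every non-constant, self-adjoint, entire NC function of $X$?}

The study of such questions began with polynomials. Shlyakhtenko and Skoufranis proved that a polynomial in free semicircular variables has an algebraic Cauchy transform, and that a non-constant polynomial in free non-atomic variables has no atoms \cite{SS}. Mai, Speicher and Weber \cite{MSW} and Charlesworth and Shlyakhtenko \cite{CS} excluded atoms when the free entropy dimension is maximal. The latter authors also showed, under a stronger hypothesis, that the distribution is not purely singular. Banna and Mai proved that the distribution function of a non-constant polynomial is H\"older continuous if $\Phi^*(X)<\infty$, with an exponent that tends to $0$ as the degree grows \cite{BM}. Linear matrix pencils satisfying a flatness condition were treated in \cite{MSY}.

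Much less is known for transcendental functions. Algebraicity is no longer available, and neither is induction on the degree. Analytic relations among the $X_j$ were excluded in \cite{Dab2,CS}. The strongest result is due to Augat, Martin, Shamovich and Tornes, who recently proved that full matrices of convergent power series have no kernel at $X$ \cite{AMST}. This rules out atoms, under a hypothesis weaker than $\Phi^*(X)<\infty$. To our knowledge, neither absolute continuity nor any modulus of continuity was known for general entire functions, even of free semicircular variables.

Our main tool is a theorem of Augat, Martin and Shamovich \cite{AMS}: every uniformly entire NC function has a \emph{realization}
$$ f(\fz)=b^*\Big(I-\sum_j A_j\fz_j\Big)^{-1}c $$
in which the operators $A_j$ are compact. They take the existence of a compact realization as the definition of a uniformly meromorphic NC function that is analytic at $0$, and they study such functions by Riesz theory. We use compactness in three ways. It replaces induction on the degree by a pigeonhole argument. It makes the state vector of the realization approximable faster than any power of the dimension. Finally, it places the relevant invariant subspaces of the realization in finite-dimensional analytic families.

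Several ingredients come from earlier work. Our Green's formula is a form of the commutator estimates of \cite{MSW,CS,MSY}, and it rests on an inequality of Dabrowski \cite{Dab}. The principle that a trace-class commutator vanishes along the diagonal of the singular spectrum is classical, and it was brought into this subject in \cite{CS}. Supports of kernel vectors of linear pencils are used in \cite{MSY,AMST} to exclude atoms.

\subsection{Outline}

Section \ref{sec-back} contains background. In Section \ref{sec-pencil} we attach to $f$ a self-adjoint pencil with compact coefficients, and to almost every point $x$ of the spectrum of $f(X)$ a subspace $W_x$ of its state space. Our main result is:

\begin{thm*}[Theorem \ref{main}]
Suppose that $\Phi^*(X)<\infty$ and that $f$ is a self-adjoint $k\times k$ matrix of NC functions with a compact realization that is regular at $X$. Outside a set of at most $k$ points, the distribution of $f(X)$ is absolutely continuous and has a locally H\"older continuous distribution function. If $k=1$ and $f$ is not constant, there are no exceptional points. In particular this applies to every non-constant, self-adjoint, uniformly entire $f$.
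\end{thm*}

The H\"older estimate is proved in Section \ref{sec-holder}. In Section \ref{sec-support} we show that $W_x$ is \emph{neutral} at almost every point of the singular spectrum, which says that $x$ is a critical value of $f$. For a finite-dimensional realization, Sard's theorem would now finish the proof. For entire functions this route is closed: Example \ref{cantor} exhibits one with a Cantor set of critical values. Two further results overcome this. Theorem \ref{invariant} shows that $W_x$ is almost always \emph{invariant} for the realization, and in Section \ref{sec-sard} we prove a Sard theorem for invariant subspaces.

\begin{thm*}[Theorem \ref{sard}]
A self-adjoint pencil with compact coefficients, as constructed in Section \ref{sec-pencil}, has at most countably many invariant critical values.
\end{thm*}

Section \ref{sec-main} assembles the proof and gives applications, including the following.

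\begin{cor*}[Corollary \ref{freegroup}]
Let $a$ be a function on a finitely generated free group so that $\sum_g |a(g)|R^{|g|}<\infty$ for every $R$. If convolution by $a$ is self-adjoint and not a scalar, then its spectrum is purely absolutely continuous.
\end{cor*}

\section{Background}\label{sec-back}

Hilbert spaces are separable, inner products are conjugate linear in the first argument, and $P_V$ is the orthogonal projection onto $V$. We usually suppress ampliations by identity operators. Throughout, $M$ is a von Neumann algebra with faithful normal tracial state $\tau$, generated by self-adjoint elements $X_1,\cdots,X_d$. We put $L^2:=L^2(M,\tau)$ and $r:=1+\max\|X_j\|$.

\subsection{Compact realizations}

Let $f=\sum_\om \hat f_\om\fz^\om$ be a formal power series in $d$ NC variables, indexed by words $\om$, with coefficients in $\C^{k\times k}$. Its adjoint $f^*$ is obtained by reversing the words and taking adjoints of the coefficients. The series is \emph{uniformly entire} if $\sum\|\hat f_\om\|R^{|\om|}<\infty$ for all $R$.

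A \emph{realization} of $f$ is a triple $(A,b,c)$, with $A\in\mathscr{B}(\cH)^d$ and $b,c:\C^k\to\cH$, so that $\hat f_\om=b^*A^\om c$. It is \emph{compact} if each $A_j$ is compact. It is \emph{regular} at a tuple of operators $Z$ if $L_A(Z):=I-\sum A_j\otimes Z_j$ is invertible, and we then put $f(Z):=b^*L_A(Z)^{-1}c$.

\begin{thm}[{\cite[Section 4]{AMS}}]\label{AMSthm}
A power series is uniformly entire if and only if it has a compact realization so that $\big\|\sum_{|\om|=n}A^\om A^{\om*}\big\|^{1/2n}\to0$.
\end{thm}

This is stated in \cite{AMS} for $k=1$, and the general case follows by taking direct sums. Such a realization is regular at every tuple of bounded operators, since the geometric series for $L_A(Z)^{-1}$ converges.

A series with a realization is \emph{full} if, for some $n$, $\det f(Z)$ does not vanish identically near the origin of $(\C^{n\times n})^d$. If $f(0)$ is invertible, then $f$ is full. If $k=1$, every $f\neq0$ is full. Indeed, by Amitsur's theorem \cite{Amitsur} the lowest homogeneous term of $f$ takes an invertible value at some matrix tuple $Z$, and then $f(tZ)$ is invertible for small $t\neq0$.

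\subsection{Hilbert modules}

For a Hilbert space $\cK$, the space $\cK\otimes L^2$ is a right $M$-module. We write $\dim$ for the Murray--von Neumann dimension of a closed submodule, so that $\dim (V\otimes L^2)=\dim V$. For a bounded module map $S$, put $\|S\|_2^2:=(\Tr\otimes\tau)(S^*S)$. We will use \emph{Chebyshev's inequality} in the following form: $\|S\zeta\|\le t\|\zeta\|$ on a submodule of codimension at most $\|S\|_2^2/t^2$.

\begin{lemma}\label{index}
Let $B$ be a $d$-tuple of compact operators on $\cK$ and let $W\subseteq W'$ be closed subspaces with $\ell:=\dim(W'\ominus W)<\infty$. Let $S:W\otimes L^2\to W'\otimes L^2$ be the compression of $L_B(X)$. If $\ell=0$ and $S$ is bounded below, then $S$ is invertible. If $\ell>0$, then $S$ does not have dense range.
\end{lemma}
\begin{proof}
Choose a finite-dimensional $V\subseteq W$ so that $r\sum_j\|B_jP_{W\ominus V}\|<1$. The corner of $S$ on $(W\ominus V)\otimes L^2$ is then invertible. Up to invertible factors, $S$ is the direct sum of an identity and the Schur complement of this corner. The Schur complement maps a module of dimension $\dim V$ to one of dimension $\dim V+\ell$, and both claims follow by comparing dimensions.
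\end{proof}

It follows that $f(X)$ does not depend on the choice of a compact realization that is regular at $X$. Indeed, suppose that $(A,b,c)$ is such a realization of the zero series, and let $W$ be the closed span of the ranges of the $A^\om c$. By the lemma, $L_A(X)^{-1}$ preserves $W\otimes L^2$, and $b^*$ vanishes on $W$. Since $(A^*,c,b)$ realizes $f^*$, we also have $f^*(X)=f(X)^*$.

A \emph{column} over $\cK$ is a bounded module map $\Phi:L^2\to\cK\otimes L^2$. We call it \emph{nuclear} if $\Phi=\sum_l v_l\otimes y_l$ with $v_l\in\cK$, $y_l\in M$ and $\sum\|v_l\|\|y_l\|<\infty$. The infimum of these sums is denoted by $\|\Phi\|_\pi$, and we put $\tau(\Phi):=\sum\tau(y_l)v_l\in\cK$. If $\Phi$ takes values in $V\otimes L^2$, then $\|\Phi\|_\pi\le\dim V\cdot\|\Phi\|$. We identify $v\in\cK$ with the column $v\otimes1$.

\subsection{Free Fisher information}

Let $\partial_j$ be the derivation from the free algebra into its tensor square with $\partial_j\fz_i=\delta_{ij}1\otimes1$. One says that $\Phi^*(X)<\infty$ if there are $\xi_1,\cdots,\xi_d\in L^2$ so that
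$$ \tau(\xi_j\,w(X))=(\tau\otimes\tau)\big((\partial_jw)(X)\big) $$
for every polynomial $w$. \emph{We assume this from now on.} Dabrowski's inequality \cite[Lemma 12]{Dab}, in the form recorded in \cite{MSW}, states that
\begin{equation}\label{dab}
\|(\id\otimes\tau)((\partial_jw)(X))\|_2,\ \ \|(\tau\otimes\id)((\partial_jw)(X))\|_2\ \le\ 2\|\xi_j\|_2\|w(X)\| .
\end{equation}

\begin{prop}[Green's formula]\label{green}
There are sesquilinear forms $\beta_1,\cdots,\beta_d$ on the nuclear columns over any Hilbert space, with $\beta_j(S\Phi,\Psi)=\beta_j(\Phi,S^*\Psi)$ for every bounded operator $S$ between the underlying Hilbert spaces, so that
\begin{equation}\label{beta}
|\beta_j(\Phi,\Psi)|\le3\|\xi_j\|_2\min\{\|\Phi\|_\pi\|\Psi\|_2,\ \|\Phi\|_2\|\Psi\|_\pi\}.
\end{equation}
If $J,H_1,\cdots,H_d$ are bounded and self-adjoint and $L=J\otimes1-\sum H_i\otimes X_i$, then
\begin{equation}\label{greeneq}
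\ip{\tau(\Phi)}{H_j\tau(\Psi)}=\beta_j(L\Phi,\Psi)-\beta_j(\Phi,L\Psi).
\end{equation}
\end{prop}
\begin{proof}
For polynomials $y,w$ in $X$, put $\beta_j(y,w):=\tau\big(y^*(\id\otimes\tau)(\partial_jw)\big)$. By (\ref{dab}) this is well defined and at most $2\|\xi_j\|_2\|y\|_2\|w\|$ in modulus. The Leibniz rule gives
$$ \beta_j(y,w)=\tau(\xi_jy^*w)-\tau\big((\tau\otimes\id)(\partial_jy^*)\,w\big), $$
so that also $|\beta_j(y,w)|\le3\|\xi_j\|_2\|y\|\|w\|_2$. The Leibniz rule further gives
$$ \beta_j(y,X_iw)-\beta_j(X_iy,w)=\delta_{ij}\,\overline{\tau(y)}\,\tau(w). $$
By Kaplansky's density theorem and the two estimates, $\beta_j$ extends to $M\times M$ with the same properties. Now set $\beta_j(v\otimes y,v'\otimes w):=\ip{v}{v'}\beta_j(y,w)$ and extend by sesquilinearity and continuity.
\end{proof}

\section{Self-adjoint pencils}\label{sec-pencil}

Fix $f=f^*$ with a compact realization $(A,b,c)$ that is regular at $X$. Put $Y:=f(X)$, $p_E:=1_E(Y)$ and $\mu(E):=(\Tr\otimes\tau)(p_E)$. Thus $\mu$ is the distribution of $Y$, normalized to have mass $k$. The letter $C$ denotes constants that may change from line to line.

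On $\cH\oplus\cH$ define
$$ J^0:=\begin{pmatrix}0&I\\I&0\end{pmatrix},\qquad H^0_j:=\begin{pmatrix}0&A_j^*\\A_j&0\end{pmatrix},\qquad \gamma:=\frac1{\sqrt2}\begin{pmatrix}b\\c\end{pmatrix}, $$
and $\Lambda(Z):=J^0-\sum H^0_j\otimes Z_j$. Then $\gamma^*\Lambda^{-1}\gamma=(f+f^*)/2=f$, both near $0$ and at $X$. On $\cK:=\cH\oplus\cH\oplus\C^k$ define, for $x\in\R$,
$$ J_x:=\begin{pmatrix}J^0&\gamma\\ \gamma^*&x\end{pmatrix},\qquad H_j:=H_j^0\oplus0,\qquad L_x(Z):=J_x-\sum_j H_j\otimes Z_j . $$
We abbreviate $L_x:=L_x(X)$. If $\iota:\C^k\to\cK$ is the inclusion, then $J_x=J_0+x\iota\iota^*$. The Schur complement of $\Lambda(Z)$ in $L_x(Z)$ is $x-f(Z)$. In particular, $J_x$ is invertible for $x\notin\sigma(f(0))$, and for such $x$ we define the compact operators
$$ B_j(x):=J_x^{-1}H_j . $$
Finally, put
$$ \psi:=\begin{pmatrix}-\Lambda(X)^{-1}\gamma\\ I_k\end{pmatrix}:\C^k\otimes L^2\to\cK\otimes L^2,\qquad G:=\Lambda(X)^{-1}\oplus0 . $$
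Block multiplication shows that
\begin{equation}\label{ident}
L_x\psi=\iota(x-Y),\qquad \iota^*\psi=I,\qquad L_xG=I-\iota\psi^*,\qquad \iota^*G=0 .
\end{equation}

\begin{lemma}\label{decay}
We can write $G=\sum_lS_l\otimes y_l$ with $S_l\in\mathscr{B}(\cK)$, $y_l\in M$ and $\sum\|S_l\|\|y_l\|<\infty$. Moreover, $\cK$ has an orthonormal basis $(e_i)$ so that the rows $\psi_i:=e_i^*\psi$ obey $\|\psi_i\|=O(i^{-\nu})$ for every $\nu>0$.
\end{lemma}
\begin{proof}
Given $0<\eta<1$, write $J^0H_j^0=E_j+F_j$, where $F_j$ has finite rank and $\|E_j\|\le\eta/(dr)$. Put $E:=\sum E_j\otimes X_j$, $F:=\sum F_j\otimes X_j$ and $S:=\sum_{n\ge0} E^n$. The operator $R:=\Lambda(X)^{-1}J^0=(I-E-F)^{-1}$ obeys
$$ R=S(I+FR)=S+S(F+FRF)S . $$
Since $F+FRF$ is a finite matrix over $M$, the second expression proves the first claim.

By the first expression, $\Lambda(X)^{-1}\gamma$ is $S$ applied to an operator with values in $V_\eta\otimes L^2$, where $V_\eta$ is finite-dimensional. Truncating $S$ after $n$ terms gives a subspace $V$ with $\dim V\le C_\eta(d+1)^n$ and $\|(I-P_V)\psi\|\le C_\eta\eta^n$. As $\eta$ is arbitrary,
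$$ \inf_{\dim V\le N}\|(I-P_V)\psi\|=O(N^{-\nu})\quad\text{for every }\nu . $$
For each $l$, choose a subspace $V_l$ of dimension at most $2^l$ that attains this infimum for $N=2^l$ up to an error $2^{-2^l}$. Let $V_l'$ be spanned by $V_1,\cdots,V_l$ and the first $l$ vectors of a fixed basis, so that $\dim V_l'\le 2^{l+2}$. Any orthonormal basis adapted to the increasing sequence $(V_l')$ has the required property.
\end{proof}

In particular $\|\psi w\|_\pi\le C\|w\|$ for every column $w$ over $\C^k$. Consider the measure
$$ \Om(E):=(\id\otimes\tau)(\psi p_E\psi^*), $$
whose values are positive trace-class operators on $\cK$. We have $\Tr\Om(E)\le\|\psi\|^2\mu(E)$ and $\Tr\iota^*\Om(E)\iota=\mu(E)$. Since the trace class has the Radon--Nikodym property, $\Om$ has a bounded, positive, trace-class density $\Om(x)$ with respect to $\mu$.

\begin{defn}
The \emph{spectral support} at $x$ is $W_x:=\overline{\Ran}\,\Om(x)\subseteq\cK$.
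\end{defn}

\begin{lemma}\label{fibre}
For $\mu$-almost every $x$ there are bounded self-adjoint operators $T_j$ on $W_x$ so that the Hilbert--Schmidt operator $\Psi:=\Om(x)^{1/2}|_{W_x}$ obeys
\begin{equation}\label{kernel}
J_x\Psi=\sum_jH_j\Psi T_j\qquad\text{and}\qquad\iota^*\Psi\neq0 .
\end{equation}
\end{lemma}
\begin{proof}
Put $\Om_j(E):=(\id\otimes\tau)((I\otimes X_j)\psi p_E\psi^*)$. Since $\tau$ is a trace, $-r\Om(E)\le\Om_j(E)\le r\Om(E)$. Hence the density of $\Om_j$ has the form $\Om(x)^{1/2}T_j\Om(x)^{1/2}$ with $T_j$ self-adjoint on $W_x$ and $\|T_j\|\le r$. By (\ref{ident}), $L_0\psi=-\iota\iota^*\psi Y$. Multiplying on the right by $p_E\psi^*$ and applying $\id\otimes\tau$ gives
$$ J_0\Om(E)-\sum_jH_j\Om_j(E)=-\iota\iota^*\int_Ex\,\Om(x)\,d\mu(x). $$
Pass to densities and cancel the factor $\Om(x)^{1/2}$ on the right, whose range is dense in $W_x$. Finally, $\Tr\iota^*\Om(x)\iota=1$ almost everywhere.
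\end{proof}

\section{H\"older continuity}\label{sec-holder}

\begin{thm}\label{holder}
Suppose that $f-x_0$ is full. Then there are $C,\alpha>0$ so that $\mu([x-\delta,x+\delta])\le C\delta^\alpha$ for all $\delta>0$ and all $x$ in a neighbourhood of $x_0$.
\end{thm}

The idea is to restrict the pencil to a finite-dimensional subspace $V$ that nearly carries the approximate kernel of $L_x$. Green's formula shows that the approximate cokernel is nearly orthogonal to each $H_jV$. This leaves no room for an approximate kernel.

\begin{proof}
Choose $Z\in(\C^{n\times n})^d$ so that $L_{x_0}(Z)$ is invertible, and $\kappa>0$ so that $L_x(Z)$ is bounded below by $\kappa$ for $x$ near $x_0$. Put $\eta:=\kappa/(8d\max\{r,\|Z_1\|,\cdots,\|Z_d\|\})$. Let $I:=[x-\delta,x+\delta]$ and $m:=\mu(I)>0$. The constants below do not depend on $x$, on $\delta$, or on the small number $\eps>0$ chosen at the end.

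\emph{Step 1: choice of subspaces.} Let $V_t$ be the spectral subspace of $\Om(I)$ for $(t,\infty)$. By Lemma \ref{decay} and the min-max principle, the eigenvalues of $\Om(I)$ are $O(i^{-\nu})$ for every $\nu$, uniformly in $I$. Hence
\begin{equation}\label{tails}
\dim V_t\le Ct^{-1/48},\qquad \|(I-P_{V_t})\psi p_I\|_2^2=\Tr\big((I-P_{V_t})\Om(I)\big)\le Ct^{2/3}.
\end{equation}
Write $H_j$ as a finite-rank operator $F_j$ plus an operator of norm at most $\eta/2$, and fix an integer $l_0>4\eta^{-2}\sum_j\Tr F_j^*F_j$. Among any $l_0$ mutually orthogonal projections there is then one, $Q$, with $\|H_jQ\|\le\eta$ for all $j$. Put $s_l:=(\eps m)^{24^l}$. It follows that for some $l<l_0$, the number $s:=s_l$ and the subspaces $V':=V_s\subseteq V:=V_{s^{24}}$ obey
\begin{equation}\label{pigeon}
\|H_j(P_V-P_{V'})\|\le\eta,\qquad1\le j\le d .
\end{equation}
We will show that $\delta\le s_{l_0}$ is impossible. This gives $m\le\eps^{-1}\delta^\alpha$ with $\alpha=24^{-l_0}$.

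So suppose that $\delta\le s_{l_0}$, and hence $\delta\le s^{24}$. Let $U:=J_xV+\sum H_jV$ and $N:=(d+1)\dim V\le Cs^{-1/2}$. Let $S:V\otimes L^2\to U\otimes L^2$ be the restriction of $L_x$. Let $\Pi$ and $\Pi'$ be the spectral projections of $SS^*$, on $U\otimes L^2$, for $[0,s^8]$ and $(s^8,\infty)$.

\emph{Step 2: an upper bound for $\dim\Ran\Pi'$.} Put $\Psi:=P_V\psi p_I$. By (\ref{ident}) and (\ref{tails}),
$$ \|\psi p_I-\Psi\|_2\le Cs^8\qquad\text{and}\qquad\|L_x\Psi\|_2\le Cs^8 . $$
By Chebyshev's inequality, $\Ran p_I$ has a submodule of dimension at least $m-Cs^8$ on which $\|\psi\zeta-\Psi\zeta\|\le\frac12\|\zeta\|$ and $\|L_x\Psi\zeta\|\le\frac12s^4\|\zeta\|$. As $\|\psi\zeta\|\ge\|\zeta\|$, the map $\Psi$ is bounded below by $\frac12$ on this submodule, and $\|S\zeta'\|\le s^4\|\zeta'\|$ on its image. This image meets the spectral subspace of $S^*S$ for $(s^8,\infty)$ trivially. Therefore
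\begin{equation}\label{upper}
\dim\Ran\Pi'\le\dim V-m+Cs^8 .
\end{equation}

\emph{Step 3: a lower bound.} Let $v\in V'$ be a unit eigenvector of $\Om(I)$ with eigenvalue $\lambda>s$. Apply Green's formula to $\Phi:=\Pi(H_jv\otimes1)$ and $\Psi_v:=\Psi\psi^*v$. Since $\tau(\Psi_v)=\lambda v$, and $\Psi_v$ takes values in $V\otimes L^2$, we obtain
$$ \lambda\|\Phi\|_2^2=\beta_j(S^*\Phi,\Psi_v)-\beta_j(\Phi,L_x\Psi_v). $$
Here $\|S^*\Phi\|_2\le Cs^4$, $\|L_x\Psi_v\|_2\le Cs^8$, and both $\|\Phi\|_\pi$ and $\|\Psi_v\|_\pi$ are at most $CN$. So $\|\Phi\|_2^2\le CNs^3$. Summing over an orthonormal eigenbasis of $V'$ gives
$$ \|\Pi(H_jP_{V'}\otimes1)\|_2^2\le CN^2s^3\le Cs^2 . $$
By Chebyshev's inequality and (\ref{pigeon}), $V\otimes L^2$ has a submodule $\mathscr{S}$, of codimension at most $Cs^2$, on which
$$ \|\Pi(H_j\otimes1)\zeta\|\le2\eta\|\zeta\|\qquad\text{and}\qquad\|\Pi(H_j\otimes X_j)\zeta\|\le2\eta r\|\zeta\| $$
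for all $j$. Since $\|\Pi S\|\le s^4$, it follows that $\|\Pi(J_x\otimes1)\zeta\|\le(s^4+\kappa/4)\|\zeta\|$ on $\mathscr{S}$. Now let $L_x(Z)$ act on $\cK\otimes L^2\otimes\C^n$, trivially on the factor $L^2$. For $\zeta\in\mathscr{S}\otimes\C^n$,
$$ \|\Pi L_x(Z)\zeta\|\le(s^4+\kappa/2)\|\zeta\|,\qquad\text{while}\qquad\|L_x(Z)\zeta\|\ge\kappa\|\zeta\| . $$
If $\eps$ is small, then $s^4<\kappa/2$, and so $\Pi'L_x(Z)$ is injective on $\mathscr{S}\otimes\C^n$. Hence $\dim\Ran\Pi'\ge\dim V-Cs^2$.

Comparing this with (\ref{upper}) gives $m\le Cs^2\le C\eps m$, which is a contradiction for small $\eps$.
\end{proof}

\section{Spectral supports}\label{sec-support}

Let $\mathscr{D}_n$ be the partition of $\R$ into half-open dyadic intervals of length $\delta=2^{-n}$, and let $I_n(x)$ be the member of $\mathscr{D}_n$ that contains $x$. Write $\mu_s$ for the singular part of $\mu$. A subspace $W$ is \emph{neutral} for a self-adjoint operator $H$ if $\ip{w}{Hw'}=0$ for all $w,w'\in W$.

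\subsection{Neutrality on the singular spectrum}

\begin{prop}\label{neutral}
For $\mu_s$-almost every $x$, the subspace $W_x$ is neutral for every $H_j$.
\end{prop}
\begin{proof}
Fix unit vectors $a,a'\in\cK$. For $I\in\mathscr{D}_n$ choose $x_I\in I$ and put $u_I:=p_I\psi^*a$, $v_I:=p_I\psi^*a'$. Green's formula for $L_{x_I}$, $\psi u_I$ and $\psi v_I$ reads, by (\ref{ident}),
$$ c_I:=\ip{\Om(I)a}{H_j\Om(I)a'}=\beta_j((x_I-Y)u_I,v_I)-\beta_j(u_I,(x_I-Y)v_I). $$
Let $t_I$ be scalars and let $\eps_I$ be independent, uniformly random signs. Then
$$ \sum_It_I\,\beta_j((x_I-Y)u_I,v_I)=\mathbb{E}\,\beta_j\Big(\sum_I\eps_I(x_I-Y)u_I,\ \sum_I\eps_It_Iv_I\Big). $$
The first argument is a column over $\C^k$ of operator norm at most $C\delta$. The second has $2$-norm at most $C(\sum|t_I|^2\mu(I))^{1/2}$. The other term in $c_I$ is treated in the same way. By (\ref{beta}) and duality, $\sum_I|c_I|^2/\mu(I)\le C\delta^2$, where we omit the intervals of measure zero. With $\Om^{(n)}(x):=\Om(I_n(x))/\mu(I_n(x))$, this says that
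$$ \int\big(2^n\mu(I_n(x))\big)^2\,\big|\ip{\Om^{(n)}(x)a}{H_j\Om^{(n)}(x)a'}\big|^2\,d\mu(x)\le C . $$
By martingale convergence, $\Om^{(n)}(x)\to\Om(x)$ in norm for $\mu$-almost every $x$. Also, $2^n\mu(I_n(x))\to\infty$ for $\mu_s$-almost every $x$. By Fatou's lemma, $\ip{\Om(x)a}{H_j\Om(x)a'}=0$ for $\mu_s$-almost every $x$. Let $a,a'$ range over a countable dense set of unit vectors.
\end{proof}

\subsection{Invariance}

\begin{thm}\label{invariant}
For $\mu$-almost every $x\notin\sigma(f(0))$, the subspace $W_x$ is invariant for every $B_j(x)$.
\end{thm}

We will show that the unbounded inverse of $L_x$ maps $H_jW_x$ into $W_x\otimes L^2$, after cutting by projections of trace close to $1$. The H\"older estimate allows us to discard a small power of $1/\delta$ components of $\psi$ near $x$, and Lemma \ref{decay} makes the remaining components negligible.

\begin{proof}
Fix a compact interval $K$ that is disjoint from $\sigma(f(0))$. By Theorem \ref{holder}, there is an $\alpha>0$ so that $\mu(3I)\le C\delta^\alpha$ whenever $n$ is large and $I\in\mathscr{D}_n$ meets $K$. Here $3I$ is the concentric interval of three times the length. For $x\in I$, let $g_{x,n}(t):=(x-t)^{-1}$ for $t\notin3I$ and $g_{x,n}(t):=0$ for $t\in 3I$. Define the self-adjoint operator
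$$ R_{x,n}:=G+\psi\,g_{x,n}(Y)\,\psi^* . $$
By (\ref{ident}),
\begin{equation}\label{param}
L_xR_{x,n}=I-\iota\,p_{3I}\psi^*\qquad\text{and}\qquad\iota^*R_{x,n}=g_{x,n}(Y)\psi^* .
\end{equation}
Fix $j$ and $a'\in\cK$, and put $u_x:=H_j\Om(x)a'$ and $w_E:=p_E\psi^*a'$.

\emph{Step 1: an integrated Green's formula.} We claim that for $y\in M$ and every bounded Borel function $a=\sum a_ie_i:I\to\cK$,
\begin{equation}\label{intgreen}
\int_I\tau\big(y^*\,a(x)^*R_{x,n}u_x\big)\,d\mu(x)=\beta_j\Big(y,\sum_i\psi_i\,\overline{a_i}(Y)w_I\Big)-\sum_i\beta_j\big(p_{3I}\psi_i^*y,\ \overline{a_i}(Y)w_I\big).
\end{equation}
First let $a\in\cK$ be a constant vector, let $E\subseteq I$ be a Borel set, and let $x\in E$. The columns $R_{x,n}(a\otimes y)$ and $\psi w_E$ are nuclear by Lemma \ref{decay}. Green's formula for these columns, together with (\ref{ident}) and (\ref{param}), gives
\begin{align*}
\int_E\tau\big(y^*a^*R_{x,n}u_t\big)\,d\mu(t)=\ &\beta_j(y,a^*\psi w_E)-\beta_j\big(p_{3I}\psi^*(a\otimes y),w_E\big)\\
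&-\beta_j\big(g_{x,n}(Y)\psi^*(a\otimes y),(x-Y)w_E\big).
\end{align*}
The last term is at most $C\delta^{-1}\|a\|\|y\|\operatorname{diam}(E)\,\mu(E)^{1/2}$ in modulus. If $a$ is a simple function, partition $I$ into $O(1/\eps)$ sets of diameter at most $\eps$ on each of which $a$ is constant, and add these identities. By the Cauchy--Schwarz inequality the last terms contribute $O(\eps^{1/2})$. Since $R_{x,n}$ is norm continuous in $x\in I$, we obtain (\ref{intgreen}) as $\eps\to0$. The general case follows by bounded pointwise approximation, using (\ref{beta}) and $\sum\|\psi_i\|<\infty$.

\emph{Step 2: the right-hand side is small.} Suppose that $\|a(x)\|\le1$ and $a(x)\perp W_x$ almost everywhere. Then
$$ \Big\|\sum_i\psi_i\,\overline{a_i}(Y)p_I\Big\|_2^2=\int_I\ip{a(x)}{\Om(x)a(x)}\,d\mu(x)=0, $$
so the first term on the right of (\ref{intgreen}) vanishes. Put $N:=\lceil\delta^{-\alpha/2}\rceil$, and let $q_I\in M$ be the projection onto the common kernel of the columns $p_{3I}\psi_i^*$, $i\le N$. Then
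$$ \tau(1-q_I)\le N\mu(3I)\le C\delta^{\alpha/2}. $$
If $y\in q_IM$, only the indices $i>N$ contribute to the last sum in (\ref{intgreen}). By Lemma \ref{decay}, the left side of (\ref{intgreen}) is then at most $C\|y\|\sum_{i>N}\|\psi_i\|\le C\delta^3\|y\|$ in modulus.

Fix a basis vector $e$, and put $a_x:=(I-P_{W_x})e$ and $\Delta_n(x):=a_x^*R_{x,n}u_x\in M$. We have shown that, for bounded scalar Borel functions $h$,
\begin{equation}\label{weak}
\Big|\int_I\overline{h(x)}\,\tau\big(y^*\Delta_n(x)\big)\,d\mu(x)\Big|\le C\delta^3\|h\|_\infty\|y\|,\qquad y\in q_IM .
\end{equation}
On $I$ there is an expansion
$$ \Delta_n(x)=\sum_lh_l(x)y_l,\qquad y_l\in M,\qquad\sum_l\|h_l\|_\infty\|y_l\|\le C/\delta . $$
To obtain it, expand $G$ and $\psi$ as in Lemma \ref{decay}, and expand $g_{x,n}(Y)$ in powers of $x-x_I$, where $x_I$ is the midpoint of $I$. The latter series converges geometrically with ratio at most $1/3$. Apply (\ref{weak}) with $h=h_l$ and $y=q_Iy_l$, and sum over $l$. This gives
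$$ \int_I\|q_I\Delta_n(x)\|_2^2\,d\mu(x)\le C\delta^2 . $$
There are $O(1/\delta)$ intervals that meet $K$. Summing over these and over $n$, we conclude that
\begin{equation}\label{ae}
\|q_{I_n(x)}\Delta_n(x)\|_2\to0\qquad\text{for $\mu$-almost every }x\in K .
\end{equation}

\emph{Step 3: conclusion.} Fix $x\in K$ at which (\ref{ae}) holds for all $j$, all basis vectors $e$, and all $a'$ in a countable dense set. For $t>0$, let $q\in M$ be the projection onto the kernel of the column $p_{[x-t,x+t]}\psi^*u_x$. Then $\tau(1-q)\le\mu([x-t,x+t])$, which tends to $0$ with $t$. For large $n$, the column
$$ \Xi:=R_{x,n}(u_x\otimes q) $$
does not depend on $n$, and $L_x\Xi=u_x\otimes q$ by (\ref{param}). Since $a_x^*\Xi=\Delta_n(x)q$ and $\tau(1-q_{I_n(x)})\to0$, (\ref{ae}) shows that $a_x^*\Xi=0$. The vectors $a_x$ span a dense subspace of $W_x^\perp$ as $e$ varies, so $\Xi$ takes values in $W_x\otimes L^2$. Letting $t\to0$ and varying $a'$, we find that the closure of $L_x(W_x\otimes L^2)$ contains $H_jW_x\otimes L^2$ for every $j$.

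Multiply by $J_x^{-1}$ and write $B:=B(x)$. The closure of $L_B(X)(W_x\otimes L^2)$ contains every $B_jW_x\otimes L^2$, and hence it also contains $W_x\otimes L^2$. If $W_x$ were not invariant, this closure would contain $W'\otimes L^2$ for a subspace $W'\supseteq W_x$ with $\dim(W'\ominus W_x)=1$. This contradicts Lemma \ref{index}.
\end{proof}

\section{Critical values of compact pencils}\label{sec-sard}

\begin{defn}
A real number $x\notin\sigma(f(0))$ is a \emph{critical value} if there are bounded self-adjoint operators $T_j$ on a Hilbert space $\cG$, and a Hilbert--Schmidt operator $\Psi:\cG\to\cK$ obeying (\ref{kernel}), so that $W:=\overline{\Ran}\,\Psi$ is neutral for every $H_j$. It is an \emph{invariant critical value} if they can be chosen so that $W$ is also invariant for every $B_j(x)$.
\end{defn}

To explain the name, let $f$ be entire and suppose that $f(T)v=xv$ with $v\neq0$. The vector $\Psi=(-\Lambda(T)^{-1}\gamma v)\oplus v$ lies in the kernel of $L_x(T)$. Viewed as a Hilbert--Schmidt operator on the conjugate space, it solves (\ref{kernel}). The derivative of $\ip{v}{f(T)v}$ with respect to $T_j$, in a direction $D$, is $\ip{\Psi}{(H_j\otimes D)\Psi}$. So neutrality says that this derivative vanishes.

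Sard's theorem is known to fail in infinite dimensions \cite{Kupka}. The following example shows that critical values of entire NC functions can be numerous enough to carry a singular continuous measure.

\begin{example}\label{cantor}
Let $d=3$, let $w_n=\cdots\fz_1\fz_2\fz_1$ be the alternating word of length $n$, and put $h(t):=3t^2-2t^3$. The series
$$ f:=\sum_{n\ge1}\frac1{n!}\,h(w_n^*\fz_3w_n) $$
is self-adjoint and uniformly entire. On $\ell^2(\mathbb{Z}_2*\mathbb{Z}_2)$, let $T_1,T_2$ be left translation by the two generators, and let $v$ be the point mass at the identity. The $w_n(T)v$ are distinct basis vectors. Given any sequence $s_n\in\{0,1\}$, choose a diagonal projection $T_3$ with $T_3w_n(T)v=s_nw_n(T)v$. Then $v$ is an eigenvector of $w_n(T)^*T_3w_n(T)$ with eigenvalue $s_n$. Since $h(s_n)=s_n$ and $h'(s_n)=0$, we have $f(T)v=(\sum s_n/n!)\,v$, and the derivative of $\ip{v}{f(T)v}$ with respect to $T$ vanishes. Hence every non-zero point of the Cantor set $\{\sum s_n/n!\}$ is a critical value.
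\end{example}

We will use two standard facts about real-analytic functions \cite{Soucek}, and we recall their proofs.

\begin{lemma}\label{strata}
The common zero set of any family of real-analytic functions on a second countable real-analytic manifold is a countable union of connected real-analytic submanifolds. A real-analytic function on such a manifold has at most countably many critical values.
\end{lemma}
\begin{proof}
Work in a connected chart. Either all the functions vanish identically, or one of them, $\varphi$, does not. In the second case, each zero of $\varphi$ is a regular zero of some partial derivative of $\varphi$, possibly of order $0$. So the zero set lies in a countable union of analytic hypersurfaces, and the first claim follows by induction on the dimension. For the second claim, apply the first to the partial derivatives of the function, and note that the function is constant on each resulting submanifold.
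\end{proof}

\begin{thm}\label{sard}
There are at most countably many invariant critical values.
\end{thm}
\begin{proof}
For $x\notin\sigma(f(0))$, consider the positive map
$$ \Ad_x(\Theta):=\sum_jB_j(x)\,\Theta\,B_j(x)^* $$
on the Hilbert--Schmidt operators on $\cK$. It is compact, because the $B_j(x)$ are, and it is real-analytic in $x$.

\emph{Step 1: countably many parameter manifolds.} Let $\rho>0$ be rational. Let $I\subseteq\R\setminus\sigma(f(0))$ be an open interval with rational endpoints, so that the circle $|\lambda|=\rho$ misses $\sigma(\Ad_x)$ for all $x\in I$. The Riesz idempotent $\Pi_x$ of $\Ad_x$ for the exterior of this circle has finite rank and is real-analytic in $x$. Hence
$$ \mathscr{M}:=\{(x,\Theta)\ |\ x\in I,\ \Theta\in\Ran\Pi_x\} $$
is a finite-dimensional real-analytic manifold. For $(x,\Theta)\in\mathscr{M}$, let $W(x,\Theta)$ be the closed span of the vectors $B(x)^\om\Theta a$, where $\om$ is a word and $a\in\cK$. This subspace is invariant for $B(x)$. It is neutral for $J_x$ if and only if the real-analytic functions
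$$ \ip{B(x)^\om\Theta a}{J_xB(x)^{\om'}\Theta a'} $$
all vanish. By Lemma \ref{strata}, the set $\mathscr{Z}$ of such points is a countable union of analytic submanifolds of $\mathscr{M}$, and on each of these the co-ordinate $x$ has countably many critical values.

There are countably many pairs $(\rho,I)$. So it suffices to prove the following. For each invariant critical value $x_0$, one of the sets $\mathscr{Z}$ contains a point $(x_0,\Theta_0)$ at which every smooth curve $(x(t),\Theta(t))$ in $\mathscr{Z}$ has $x'(0)=0$.

\emph{Step 2: the point $(x_0,\Theta_0)$.} Let $T$, $\Psi$ and $W$ be as in the definition, and put $r_0:=1+\max\|T_j\|$ and $R:=dr_0^2$. By (\ref{kernel}), $\Psi^*J_{x_0}\Psi=\sum\Psi^*H_j\Psi T_j=0$, so that $W$ is neutral for $J_{x_0}$. Also $\Psi=\sum B_j(x_0)\Psi T_j$, and so by the Cauchy--Schwarz inequality
$$ \Psi\Psi^*\le R\,\Ad_{x_0}(\Psi\Psi^*). $$
Choose $(\rho,I)$ as above with $\rho<1/R$ and $x_0\in I$, and put $\Theta_0:=\Pi_{x_0}(\Psi\Psi^*)$. The Hilbert--Schmidt operators with range in $W$ form a closed invariant subspace for $\Ad_{x_0}$. Since the resolvent set of a compact operator is connected, this subspace is invariant for the resolvents, and so for $\Pi_{x_0}$. Hence $W(x_0,\Theta_0)\subseteq W$, and $(x_0,\Theta_0)\in\mathscr{Z}$.

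If $Q$ is the projection onto $W(x_0,\Theta_0)^\perp$, then $Q\Ad_{x_0}^n(\Theta_0)=0$ for all $n$. Therefore
$$ 0\le Q\Psi\Psi^*Q\le R^n\,Q\,\Ad_{x_0}^n\big((I-\Pi_{x_0})(\Psi\Psi^*)\big)\,Q . $$
The right side has norm $O((R\rho)^n)$, which tends to $0$. So $Q\Psi=0$, and $W(x_0,\Theta_0)=W$.

\emph{Step 3: moving $\Psi$ along a curve.} Let $(x(t),\Theta(t))$ be a smooth curve in $\mathscr{Z}$ that passes through $(x_0,\Theta_0)$ at $t=0$. Write $W(t):=W(x(t),\Theta(t))$ and $B(t):=B(x(t))$. Choose $\Gamma$ so that $\Gamma\ge 2+dr_0\|B_j(t)\|$ for all $j$ and all small $t$.

Each $B_j(0)P_W$ is compact with range in $W$. By Step 2, we can therefore choose finitely many linearly independent vectors $B(0)^{\om_i}\Theta_0a_i$ whose span $V$ obeys
$$ dr_0\,\|(I-P_V)B_j(0)P_W\|\le\Gamma^{-3},\qquad1\le j\le d . $$
Let $P(t)$ be the projection onto the span of the vectors $B(t)^{\om_i}\Theta(t)a_i$. It is smooth for small $t$, and its range lies in $W(t)$. On the Hilbert--Schmidt operators $\Xi:\cG\to\cK$, whose norm we also denote by $\|\cdot\|_2$, define
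$$ \mathscr{E}_t(\Xi):=\sum_j(I-P(t))B_j(t)\,\Xi\,T_j . $$
Then $\|\mathscr{E}_t\|\le\Gamma-2$ and $\|\mathscr{E}_t-\mathscr{E}_0\|\le C|t|$. The map $\mathscr{E}_t$ preserves the operators with range in $W(t)$, and $\mathscr{E}_0$ has norm at most $\Gamma^{-3}$ on those with range in $W$. Since $\Psi=P(0)\Psi+\mathscr{E}_0(\Psi)$, we have
$$ \Psi=\sum_{l<n}\mathscr{E}_0^l(P(0)\Psi)+\mathscr{E}_0^n(\Psi). $$
For small $t\neq0$, choose $n$ with $\Gamma^n\le|t|^{-1/4}<\Gamma^{n+1}$, and put $\Psi_t:=\sum_{l<n}\mathscr{E}_t^l(P(t)\Psi)$. Then $\Ran\Psi_t\subseteq W(t)$, and
\begin{equation}\label{move}
\|\Psi_t-\Psi\|_2\le C\big(|t|\Gamma^n+\Gamma^{-3n}\big)\le C|t|^{3/4}.
\end{equation}

\emph{Step 4: conclusion.} Consider the bounded quadratic form
$$ \mathfrak{q}(\Xi):=\Tr\,\Xi^*\Big(J_{x_0}\Xi-\sum_jH_j\Xi T_j\Big). $$
It is given by a self-adjoint operator that annihilates $\Psi$. So $\mathfrak{q}(\Psi_t)=\mathfrak{q}(\Psi_t-\Psi)=O(|t|^{3/2})$ by (\ref{move}). On the other hand, $W(t)$ is neutral for $J_{x(t)}$ and invariant for $B(t)$. It is therefore neutral for $H_j=J_{x(t)}B_j(t)$ as well. Since $J_{x(t)}=J_{x_0}+(x(t)-x_0)\iota\iota^*$, it follows that
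$$ 0=\mathfrak{q}(\Psi_t)+(x(t)-x_0)\,\|\iota^*\Psi_t\|_2^2 . $$
As $\iota^*\Psi_t\to\iota^*\Psi\neq0$, we conclude that $x(t)-x_0=O(|t|^{3/2})$, and $x'(0)=0$.
\end{proof}

\section{Absolute continuity}\label{sec-main}

\begin{thm}\label{main}
Suppose that $\Phi^*(X)<\infty$, and let $f=f^*$ be a $k\times k$ matrix of power series with a compact realization that is regular at $X$. Let
$$ \Sigma_f:=\{x\in\R\ |\ f-x\text{ is not full}\}\subseteq\sigma(f(0)). $$
On $\R\setminus\Sigma_f$, the distribution $\mu$ of $f(X)$ is absolutely continuous and has a locally H\"older continuous distribution function. In particular, $f(X)$ has no singular continuous spectrum.

If $k=1$ and $f$ is not constant, then $f(X)$ has a density, and its distribution function is H\"older continuous on $\R$. This holds for every non-constant, self-adjoint, uniformly entire $f$.
\end{thm}
\begin{proof}
The H\"older estimate is Theorem \ref{holder}, and it shows that $\mu$ has no atoms outside $\Sigma_f$. By Lemma \ref{fibre}, Proposition \ref{neutral} and Theorem \ref{invariant}, $\mu_s$-almost every $x\notin\sigma(f(0))$ is an invariant critical value. By Theorem \ref{sard}, $\mu_s$ is carried by a countable set, and hence by $\Sigma_f$.

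If $k=1$ and $f$ is not constant, then $\Sigma_f=\emptyset$, and the local H\"older estimates give a global one because $\mu$ has compact support. The last statement follows from Theorem \ref{AMSthm}.
\end{proof}

The hypothesis on $X$ holds for freely independent variables with densities in $L^3$, and for the sum of an arbitrary tuple and a free semicircular system \cite{Voi}. It also holds for $q$-Gaussian systems with $-1<q<1$ \cite{MS}. The first corollary is a quantitative form, for compact realizations, of the absence of kernels proved in \cite{AMST}.

\begin{cor}
Suppose that $\Phi^*(X)<\infty$, and let $f$ be a full square matrix of power series, not necessarily self-adjoint, with a compact realization that is regular at $X$. Then there are $C,\alpha>0$ so that
$$ (\Tr\otimes\tau)\big(1_{[0,\delta]}(|f(X)|)\big)\le C\delta^\alpha,\qquad\delta>0 . $$
In particular, the Fuglede--Kadison determinant of $f(X)$ is positive.
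\end{cor}
\begin{proof}
Since $f^*(Z)=f(Z^*)^*$, the functions $\det f$ and $\det f^*$ are non-zero analytic germs at the same matrix level. So $\left(\begin{smallmatrix}0&f\\f^*&0\end{smallmatrix}\right)$ is full, and Theorem \ref{holder} applies with $x_0=0$.
\end{proof}

For finitely supported kernels, the next result follows from the algebraicity of the Green function \cite{Aomoto,Sauer}. Let $\lambda$ be the left regular representation of the free group $F_d$.

\begin{cor}\label{freegroup}
Let $a:F_d\to\C^{k\times k}$ obey $a(g^{-1})=a(g)^*$ and $\sum_g\|a(g)\|R^{|g|}<\infty$ for every $R$. Then $Y=\sum_ga(g)\otimes\lambda(g)$ has no singular continuous spectrum and at most $k$ distinct eigenvalues. If $k=1$ and $Y$ is not a scalar, then its spectrum is purely absolutely continuous and its spectral distribution function is H\"older continuous.
\end{cor}
\begin{proof}
Write the generating unitaries as $e^{iX_j}$, where the $X_j$ are freely independent and uniformly distributed on $[-\pi,\pi]$. Then $\Phi^*(X)<\infty$. For a reduced word $g$, let $E_g$ be the corresponding product of the series $e^{\pm i\fz_j}$. Its coefficients obey $\sum_\om|(\hat E_g)_\om|R^{|\om|}\le e^{R|g|}$. Hence $f:=\sum a(g)E_g$ is self-adjoint and uniformly entire, and $f(X)=Y$. Since the trace is faithful, $\mu$ determines the spectral type of $Y$. Apply Theorem \ref{main}.
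\end{proof}

\begin{remark}
The hypotheses of Theorem \ref{main} cannot be relaxed in the two most obvious ways, even when $d=1$. Finite free entropy does not suffice, since there are singular measures of finite logarithmic energy. Nor can $f$ be merely smooth. A strictly increasing $C^\infty$ function whose derivative vanishes on a Cantor set of positive length maps that set to a null set, and so it creates a singular continuous part.
\end{remark}

\paragraph{Finite radius of convergence.} We have not treated power series that converge only on a ball of finite radius containing $X$, for which atoms are excluded in \cite{AMST}. Such a series need not have a compact realization. Proposition \ref{neutral} uses compactness only through the nuclearity of $\psi$, but Theorems \ref{invariant} and \ref{sard} use that the $H_j$ are finite rank up to arbitrarily small errors. It would be interesting to know whether Theorem \ref{main} extends to this larger class.

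\begin{thebibliography}{99}

\bibitem{Amitsur} S.~A. Amitsur. Rational identities and applications to algebra and geometry. {\em J. Algebra}, 3:304--359, 1966.

\bibitem{Aomoto} K.~Aomoto. Spectral theory on a free group and algebraic curves. {\em J. Fac. Sci. Univ. Tokyo Sect. IA Math.}, 31:297--318, 1984.

\bibitem{AMS} M.~L. Augat, R.~T.~W. Martin, and E.~Shamovich. Operator realizations of non-commutative analytic functions. arXiv preprint, 2024.

\bibitem{AMST} M.~L. Augat, R.~T.~W. Martin, E.~Shamovich, and M.~Tornes. Skew fields of non-commutative meromorphic functions affiliated to finite operator algebras. arXiv:2610.21004, 2026.

\bibitem{BM} M.~Banna and T.~Mai. H\"older continuity of cumulative distribution functions for noncommutative polynomials under finite free Fisher information. {\em J. Funct. Anal.}, 279:108710, 2020.

\bibitem{CS} I.~Charlesworth and D.~Shlyakhtenko. Free entropy dimension and regularity of non-commutative polynomials. {\em J. Funct. Anal.}, 271:2274--2292, 2016.

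\bibitem{Dab} Y.~Dabrowski. A note about proving non-$\Gamma$ under a finite non-microstates free Fisher information assumption. {\em J. Funct. Anal.}, 258:3662--3674, 2010.

\bibitem{Dab2} Y.~Dabrowski. A free stochastic partial differential equation. {\em Ann. Inst. Henri Poincar\'e Probab. Stat.}, 50:1404--1455, 2014.

\bibitem{Kupka} I.~Kupka. Counterexample to the Morse--Sard theorem in the case of infinite-dimensional manifolds. {\em Proc. Amer. Math. Soc.}, 16:954--957, 1965.

\bibitem{MSW} T.~Mai, R.~Speicher, and M.~Weber. Absence of algebraic relations and of zero divisors under the assumption of full non-microstates free entropy dimension. {\em Adv. Math.}, 304:1080--1107, 2017.

\bibitem{MSY} T.~Mai, R.~Speicher, and S.~Yin. The free field: zero divisors, Atiyah property and realizations via unbounded operators. arXiv:1805.04150, 2018.

\bibitem{MS} A.~Miyagawa and R.~Speicher. A dual and conjugate system for $q$-Gaussians for all $q$. {\em Adv. Math.}, 413:108834, 2023.

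\bibitem{Sauer} R.~Sauer. Power series over the group ring of a free group and applications to Novikov--Shubin invariants. In {\em High-dimensional manifold topology}, pages 449--468. World Scientific, 2003.

\bibitem{SS} D.~Shlyakhtenko and P.~Skoufranis. Freely independent random variables with non-atomic distributions. {\em Trans. Amer. Math. Soc.}, 367:6267--6291, 2015.

\bibitem{Soucek} J.~Sou\v{c}ek and V.~Sou\v{c}ek. Morse--Sard theorem for real-analytic functions. {\em Comment. Math. Univ. Carolin.}, 13:45--51, 1972.

\bibitem{Voi} D.~Voiculescu. The analogues of entropy and of Fisher's information measure in free probability theory, V: Noncommutative Hilbert transforms. {\em Invent. Math.}, 132:189--227, 1998.

\end{thebibliography}

\end{document}
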